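# Derived differential operators beyond finite Tor-amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang proved that crystals on $X/S$ are the modules over the derived ring of differential operators when $X\to S$ has finite Tor-amplitude. We determine what happens without this hypothesis. The comparison functor is an equivalence exactly when the Tor-amplitude is finite, and it is fully faithful exactly when a proxy-smallness condition holds. We also describe its image. Allowing operators on a coherent sheaf, we obtain a description of crystals for every finite-type morphism of Noetherian schemes. The structure sheaf suffices for all bounded derived $X$ precisely when $S$ is locally a complete intersection.

## 1. Introduction

All categories and functors are derived, and gradings are homological. Commutative rings are connective $E_\infty$-rings. *Bounded* means having finitely many nonzero homotopy groups. We write $\operatorname{thick}(N)$ for the thick subcategory generated by $N$.

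**Setting.** Let $f:X\to S$ be a morphism of spectral schemes, locally almost of finite presentation, with $\mathcal O_X$ and $\mathcal O_S$ locally bounded. Every finite-type morphism of classical Noetherian schemes is an example. A *chart* is an affine open $U=\operatorname{Spec}A\subset X$ mapping into an affine open $\operatorname{Spec}k\subset S$. Put
$$\operatorname{Crys}(X/S)=\lim_{[m]\in\Delta}\Gamma_\Delta\operatorname{QCoh}(X^{m+1}).$$
Products are over $S$. The terms are the categories of sheaves supported on the diagonal, formed in an open set where the diagonal is closed. The transition functors are pullback followed by local cohomology. Let $F\mapsto F_0$ be the forgetful functor to $\operatorname{QCoh}(X)$. For classical Noetherian schemes, $\operatorname{Crys}(X/S)=\operatorname{QCoh}((X/S)_{dR})$ by Proposition 2.3.

**Known results.** The derived ring of differential operators $D_{X/S}$ has value $\Gamma_\Delta\operatorname{End}_k(A)$ on a chart. Its cohomology was studied by Smith and Van den Bergh [SVdB]. Descriptions of crystals on singular varieties as modules are due to Ben-Zvi and Nevins for cusps [BZN], and to Gaitsgory–Rozenblyum [GR] and Yang [Y] in characteristic zero.

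Jiang [J1, Theorems 0.2 and 6.3] proved that
$$\operatorname{Crys}(X/S)\simeq D_{X/S}\text{-Mod}$$
when $X$ and $S$ are Noetherian and $f$ is separated and **of finite Tor-amplitude**. His thesis [J2] removes the Noetherian and separatedness hypotheses from the basic theory, following L. Tang. Jeffries, Mallory, Miller, Pollitz and Quinlan-Gallego [JMMPQ] construct dg models of the ring for algebras essentially of finite type over a Noetherian ring.

To my knowledge, all previous comparison theorems of this kind assume finite Tor-amplitude. This excludes, for example, every nonempty $\mathbb F_p$-variety viewed over $\mathbb Z/p^2$.

**Results.** A *coefficient* is a locally bounded, almost perfect $\mathcal O_X$-module $G$ with all stalks nonzero. The main example is $G=\mathcal O_X$.

On a chart, a choice of generators of the $\pi_0k$-algebra $\pi_0A$ identifies $|U|$ with a closed subset $Z$ of $\operatorname{Spec}P$, where $P=k[t_1,\dots,t_n]$. It also makes $G$ a $P$-module (see §2.2). Call $G$ *proxy-perfect over $S$* if, for all charts and generators, $\operatorname{thick}_P(G)$ contains a perfect $P$-module with support $Z$. This is a relative form of the proxy-smallness of Dwyer, Greenlees and Iyengar [DGI]. We will see that it can be checked on one cover by charts, with any generators.

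**Theorem A.** *For every coefficient $G$ there are a quasi-coherent sheaf of $E_1$-rings $\mathcal D_G$, with $\mathcal D_G(U)\simeq\Gamma_\Delta\operatorname{End}_k(G)$ on charts, and a functor*
$$\Phi_G:\operatorname{Crys}(X/S)\to\mathcal D_G\text{-Mod},\qquad F\mapsto G\otimes F_0 .$$

1. *$\Phi_G$ is an equivalence over every open of $X$ if and only if $G$ is locally of finite Tor-amplitude over $S$. If $f$ is not locally of finite Tor-amplitude, then $F\mapsto F_0$ is not monadic on some chart. So no other ring can replace $D_{X/S}$ in Jiang's theorem.*
2. *$\Phi_G$ is fully faithful over every open of $X$ if and only if $G$ is proxy-perfect over $S$.*
3. *On each chart there is a canonical ring map $\mathcal D_G(U)\to\widehat{\mathcal D}_G(U)$. Its target is the cofibre of the composition map*
$$\Gamma_\Delta\operatorname{Hom}_k(P,G)\otimes_{D_{P/k}}\Gamma_\Delta\operatorname{Hom}_k(G,P)\to\mathcal D_G(U).$$
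*If $G$ is proxy-perfect, then $\Phi_G$ induces an equivalence*
$$\operatorname{Crys}(X/S)\simeq\{N\in\mathcal D_G\text{-Mod}:\ \widehat{\mathcal D}_G(U)\otimes_{\mathcal D_G(U)}N(U)=0\text{ for all charts }U\}.\tag{$*$}$$

Under Jiang's hypotheses $\widehat{\mathcal D}_{\mathcal O_X}=0$, and $(*)$ is his equivalence.

**Theorem B.** *Let $X$ and $S$ be Noetherian.*

1. *There is always a coherent sheaf $G$ on $X$ that is proxy-perfect over $S$, so that $(*)$ holds.*
2. *Every coefficient, in particular $\mathcal O_X$, is proxy-perfect if $X$ is a classical regular scheme, or if $S$ is classical and locally a complete intersection.*
3. *Conversely, let $S$ be classical. Suppose $\Phi_{\mathcal O_Y}$ is fully faithful for every locally closed immersion $Y\to S$ of Noetherian spectral schemes with $\pi_i\mathcal O_Y=0$ for $i>1$. Then $S$ is locally a complete intersection.*
4. *Let $X=\operatorname{Spec}A$ and $S=\operatorname{Spec}k$, where $k$ is a regular ring modulo a regular sequence of length $c$. There are central classes $\chi_1,\dots,\chi_c\in\pi_{-2}D_{A/k}$ such that*
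$$\operatorname{Crys}(X/S)\simeq\{N\in D_{A/k}\text{-Mod}:\text{ each }\chi_i\text{ acts locally nilpotently on }\pi_*N\}.$$

The test schemes in (3) are derived. I do not prove that classical ones suffice; compare [BGP]. Example 5.1 shows that full faithfulness can fail for a classical closed immersion.

Jiang asks [J1, Remark 6.4] whether the comparison with the de Rham stack survives when its site is enlarged to spectral schemes. If the site contains all finitely presented spectral schemes, the answer is no.

**Theorem C.** *Let $X=\operatorname{Spec}\mathbb F_2[t]$. Define $X_{dR}(R)=(\pi_0R)_{\rm red}$ on any full subcategory of connective $E_\infty$-$\mathbb F_2$-algebras containing $\mathbb F_2[t]$ and the free algebra $\mathbb F_2\{t\}$. Then $\operatorname{QCoh}(X_{dR})\to\operatorname{QCoh}(X)$ is not conservative. In particular, it is not the forgetful functor of a category of $D$-modules.*

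I claim no novelty for the existence of the ring, or for the "if" half of A(1) when $G=\mathcal O_X$. That proxy-small objects give Morita embeddings is an idea of [DGI] and [BIS]. The main step here is the converse in A(2). Theorem B(2) uses a theorem of Pollitz and Letz, and the proof of B(3) adapts Pollitz's argument [P].

## 2. Crystals in coordinates

For a ring $B$ and $Z=V(b_1,\dots,b_r)$, let $\operatorname{Mod}^Z_B$ be the category of modules supported on $Z$. Let $\Gamma_Z$ be the right adjoint of its inclusion. The Koszul module $B/(b_1,\dots,b_r)=\bigotimes\operatorname{cone}(b_i)$ is a compact generator.

We use two standard facts about an almost perfect module $H$ [HA, §7.2.4].

* **(F1)** $\operatorname{Hom}(H,-)$ commutes with filtered colimits of modules that are uniformly bounded above.
* **(F2)** If $H$ has finite Tor-amplitude, then it is perfect.

### 2.1 Descent

A *pair* is $T=(\operatorname{Spec}B,Z)$ with $Z$ as above. A morphism $T'\to T$ is a map of affine schemes carrying $Z'$ into $Z$. Pairs have fibre products. We omit $Z$ when it is the whole space.

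Put $\mathcal Q(T)=\operatorname{Mod}_B^Z\simeq\operatorname{Mod}_B/\ker\Gamma_Z$, with pullback $N\mapsto\Gamma_{Z'}(B'\otimes_BN)$. Call a morphism a *cover* if every base change of it satisfies descent for $\mathcal Q$. If a composite $T''\to T'\to T$ is a cover, then so is $T'\to T$ [LZ, Lemma 3.1.2].

**Lemma 2.1.** *Let $B$ be bounded, $I\subset\pi_0B$ a finitely generated ideal, and $C=\pi_0B/I$. Then $\operatorname{Spec}C\to(\operatorname{Spec}B,V(I))$ is a cover.*

*Proof.* We adapt Mathew's descendability argument [M, §3]. A Koszul module on generators of $I$ is bounded, and its homotopy groups are killed by a power of $I$. So it lies in the thick tensor ideal generated by $C$.

Base change to $(\operatorname{Spec}B',Z')$ and put $C'=B'\otimes_BC$. Let $K'$ be the Koszul module on equations for $Z'$ that include the generators of $I$. It lies in the thick tensor ideal generated by $C'$. The functor $K'\otimes-:\operatorname{Mod}^{Z'}_{B'}\to\operatorname{Mod}_{B'}$ is conservative and preserves limits. In particular, $C'\otimes-$ is conservative on $\operatorname{Mod}^{Z'}_{B'}$.

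Let $N^\bullet$ be a cosimplicial object such that $C'\otimes N^\bullet$ is split. The modules $H$ for which the Tot tower of $H\otimes N^\bullet$ is pro-constant form a thick tensor ideal. It contains $C'$, hence $K'$. Therefore $C'\otimes\operatorname{Tot}N^\bullet\to\operatorname{Tot}(C'\otimes N^\bullet)$ is an equivalence after tensoring with $K'$, and so is an equivalence. Descent follows from [HA, Corollary 4.7.5.3]. ∎

### 2.2 Coordinates

Fix a chart $U=\operatorname{Spec}A$ and generators $x_1,\dots,x_n$ of $\pi_0A$ over $\pi_0k$. Let $P=k[t_1,\dots,t_n]$ be the flat polynomial algebra. Let $g_1,\dots,g_r$ generate the kernel of $\pi_0P\to\pi_0A$. Put
$$Z=V(g_1,\dots,g_r),\qquad K=P/(g_1,\dots,g_r).$$

There need not be an $E_\infty$-map $P\to A$, so we use the Koszul module
$$\mathsf A=(A\otimes_kP)/(t_1-x_1,\dots,t_n-x_n).$$
It is free of rank one over $A$ and supported on the graph $\gamma=V(t_1-x_1,\dots,t_n-x_n)$. We regard an $A$-module $H=H\otimes_A\mathsf A$ as a $P$-module through $\mathsf A$. Then $t_i$ acts on $\pi_*H$ as $x_i$. For classical rings this is restriction of scalars.

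The module $G$ is almost perfect over $P$. Indeed, $A$, and hence $G$, is almost perfect over the free $E_\infty$-algebra $k\{x\}=k\otimes\mathbb S\{x\}$ on the $x_i$ [SAG, Corollary 5.2.2.2]. In turn $\mathbb S\{x\}$ is almost perfect over $\mathbb S[t]$, because its homotopy groups are finitely generated over $\mathbb Z[x]$ [HA, Propositions 7.2.4.17 and 7.2.4.31].

Put $P^e=P\otimes_kP$, $\xi_i=t_i\otimes1-1\otimes t_i$ and $P_m=P^e/(\xi_1^m,\dots,\xi_n^m)$. Then $P_1=P$, and
$$D:=\Gamma_\Delta\operatorname{End}_k(P)=\operatorname{colim}_mD_m,\qquad D_m=\operatorname{Hom}_P(P_m,P).$$
Each $D_{m+1}/D_m$ is a finite iterated extension of the diagonal bimodule $P$. This has two consequences.

* **(D1)** $D$ is free over $P$ on either side. The map $P\to D$ has a left $P$-linear retraction and a right $P$-linear retraction.
* **(D2)** For a $P$-module $H$, the right $P$-module $H\otimes_PD$ is the colimit of the modules $H\otimes_PD_m\in\operatorname{thick}_P(H)$. Their homotopy groups lie in the same range of degrees as those of $H$.

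Let $\mathcal C$ and $\mathcal R$ be the categories of left and right $D$-modules, respectively, whose underlying $P$-modules are supported on $Z$.

**Proposition 2.2.** *There is an equivalence $\operatorname{Crys}(U/S)\simeq\mathcal C$, written $F\mapsto F'$, such that $H\otimes_AF_0\simeq H\otimes_PF'$ naturally in $F$ and in the $A$-module $H$.*

*Proof.* For a pair $T$ of finite type over $k$, let $T^{[m]}$ be its $(m+1)$-st power with the diagonal copy of its closed subset. Put $\operatorname{Str}(T)=\lim_m\mathcal Q(T^{[m]})$, so that $\operatorname{Str}(U)=\operatorname{Crys}(U/S)$. Set
$$T=(\operatorname{Spec}P,Z),\qquad W=(\operatorname{Spec}A\otimes_kP,\gamma).$$
The scheme $\operatorname{Spec}\pi_0A$ maps to $W$. So $W\to U$ and $W\to T$ are covers, by Lemma 2.1.

Let $W_{a,b}$ be $U^{a+1}\times(\operatorname{Spec}P)^{b+1}$ with the diagonal copy of $|U|$. Then $W_{a,\bullet}$ is the Čech nerve of $W_{a,0}\to U^{[a]}$, which is a base change of $W\to U$. The symmetric statement holds for $W_{\bullet,b}$. Computing $\lim\mathcal Q(W_{a,b})$ by rows, by columns and along the diagonal shows that both pullback functors
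$$\operatorname{Str}(U)\to\operatorname{Str}(W)\leftarrow\operatorname{Str}(T)\tag{2.1}$$
are equivalences.

Jiang's theorem for affine space [J1, Theorem 0.2] identifies $\operatorname{Str}(\operatorname{Spec}P)$ with left $D$-modules, compatibly with the forgetful functors, and the unit with $P$. It is stated for Noetherian $k$. The general case follows from the case $\tau_{\le N}\mathbb S$, for $N\gg0$, by taking $k$-module objects. Inside this category, $\operatorname{Str}(T)$ is the full subcategory of objects whose zeroth term is supported on $Z$. Thus $\operatorname{Str}(T)=\mathcal C$.

Finally, $F_0$ and $F'$ have the same pullback to $\mathcal Q(W)$. Tensoring it with $\mathsf A$ gives $F_0\simeq\mathsf A\otimes_PF'$ as $A$-modules. ∎

**Proposition 2.3.** *For any finite-type morphism of classical Noetherian schemes, $\operatorname{Crys}(X/S)\simeq\operatorname{QCoh}((X/S)_{dR})$. Here the de Rham stack is formed on classical finite-type $S$-schemes.*

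*Proof.* We follow the proof of [J1, Theorem 6.3], with (2.1) replacing Kashiwara's equivalence. Let $Y$ be any of $U,W,T$. Given an $R$-point of $(U/S)_{dR}$, equip $\operatorname{Spec}R\times_SY$ with the graph of that point. This pair covers $\operatorname{Spec}R$, by Lemma 2.1 applied to the nilradical of $R$. Its Čech nerve maps to $Y^{[\bullet]}$. Descent therefore gives functors
$$c_Y:\operatorname{Str}(Y)\to\operatorname{QCoh}((U/S)_{dR})$$
compatible with (2.1).

The completion of $\mathbb A^n_k$ along $Z$ surjects onto $(U/S)_{dR}$ on affine points. Its Čech nerve consists of the completions of $(\mathbb A^n_k)^{m+1}$ along $Z$. Their categories of quasi-coherent sheaves are the $\mathcal Q(T^{[m]})$ [J1, Proposition 6.2]. Hence $c_T$ is an equivalence, and so is $c_U$. The functors $c_U$ are natural in $U$, and both sides are Zariski sheaves. ∎

**Lemma 2.4.** *A perfect $P$-module $H$ with support $Z$ generates $\operatorname{Mod}_P^Z$. Hence $\operatorname{thick}(H)=\operatorname{thick}(K)$.*

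*Proof.* Suppose $N\in\operatorname{Mod}^Z_P$ and $H^\vee\otimes_PN=0$. Over $\pi_0P$, perfect complexes with the same support generate the same thick subcategory [T]. So $\pi_0P\otimes_PK\otimes_PN=0$. Since $P$ has a finite Postnikov tower, $K\otimes_PN=0$. Hence $N=0$. ∎

By (D2) and adjunction, $L=K\otimes_PD$ is a compact generator of $\mathcal R$. Likewise its dual $L^*=D\otimes_PK^\vee$ is a compact generator of $\mathcal C$. Duality of perfect modules therefore gives an equivalence
$$\mathcal R\simeq\operatorname{Fun}^L(\mathcal C,\operatorname{Sp}),\qquad N\mapsto N\otimes_D-.\tag{2.2}$$
Let $\Gamma$ be right adjoint to the inclusion of $\mathcal C$ into all left $D$-modules. For every left $D$-module $F$,
$$N\otimes_D\Gamma F\simeq N\otimes_DF\qquad(N\in\mathcal R).\tag{2.3}$$
Indeed, it suffices to take $N=L$, and $L\otimes_D-=\operatorname{Hom}_D(L^*,-)$.

## 3. The ring and the comparison functor

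For a chart $U$ and an $A$-module $H$, let $\omega_H:\operatorname{Crys}(U/S)\to\operatorname{Sp}$ be the functor $F\mapsto H\otimes_AF_0$. Define, without coordinates,
$$\mathcal D_G(U)=\operatorname{End}(\omega_G).$$
Then $\omega_G$ lifts tautologically to a functor $\Phi_U$ with values in left $\mathcal D_G(U)$-modules.

In coordinates, put $M=G\otimes_PD\in\mathcal R$ and $E=\operatorname{End}_D(M)$. Proposition 2.2 and (2.2) give
$$\mathcal D_G(U)=E,\qquad \Phi_U=M\otimes_D-.$$

**Lemma 3.1.** *Let $H$ be an almost perfect $P$-module and $H'$ a bounded $P$-module. The functor $-\otimes_DP$ induces an equivalence*
$$\operatorname{Hom}_D(H\otimes_PD,H'\otimes_PD)\simeq\Gamma_\Delta\operatorname{Hom}_k(H,H').$$
*Moreover $E\simeq\Gamma_\Delta\operatorname{End}_k(G)$ as rings, where $\Delta$ is now the diagonal of $U$.*

*Proof.* Since $P_m$ is finite free over $P$, we have $H'\otimes_PD_m=\operatorname{Hom}_{P^e}(P_m,\operatorname{Hom}_k(P,H'))$. By (F1) and (D2), the left side of the asserted equivalence is
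$$\operatorname{colim}_m\operatorname{Hom}_P(H,H'\otimes_PD_m)=\operatorname{colim}_m\operatorname{Hom}_{P^e}(P_m,\operatorname{Hom}_k(H,H')).$$
This is the right side.

For $H=H'=G$, functoriality gives $k$-algebra maps $A\otimes_kP\to E\to\operatorname{End}_k(G)$. As bimodules over $A\otimes_kP$, the last two rings are supported on $\gamma\times\gamma$. There the diagonals of $U$ and of $\operatorname{Spec}P$ cut out the same closed set, so the two meanings of $\Gamma_\Delta$ agree. Finally, $\Gamma_\Delta$ is right adjoint to a monoidal inclusion of categories of $A$-bimodules. Hence $E\to\Gamma_\Delta\operatorname{End}_k(G)$ is a ring map. ∎

We now glue. Let $j:V\subset U$ be an inclusion of charts, with $V=\operatorname{Spec}A'$. Restriction $j^*$ of crystals has a fully faithful right adjoint $j_*$. By base change for open immersions, it is termwise restriction of scalars. The functor $\omega_G$ on $V$ is $\omega_G\circ j_*$. Precomposition with $j_*$ makes $\mathcal D_G$ a presheaf of rings on charts, and the $\Phi_U$ intertwine $j_*$ with restriction of scalars.

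By adjunction and (2.2),
$$\mathcal D_G(V)=\operatorname{Hom}(\omega_G,\omega_{A'\otimes_AG})=\operatorname{Hom}_P\big(G,(A'\otimes_AG)\otimes_PD\big)=A'\otimes_A\mathcal D_G(U).$$
The last step uses (F1) and Lazard's theorem, which writes the flat module $A'$ as a filtered colimit of finite free $A$-modules.

Thus $\mathcal D_G$ is quasi-coherent, and $\mathcal D_G(V)\otimes_{\mathcal D_G(U)}N=A'\otimes_AN$ for all $N$. It follows that restriction of scalars along $\mathcal D_G(U)\to\mathcal D_G(V)$ is fully faithful. It also follows that the $\Phi_U$ commute with the left adjoints $j^*$. Passing to these adjoints [HA, Corollary 4.7.4.18] and taking the limit over charts defines
$$\Phi_G:\operatorname{Crys}(X/S)=\lim_U\operatorname{Crys}(U/S)\to\lim_U\mathcal D_G(U)\text{-Mod}=:\mathcal D_G\text{-Mod}.$$

**Lemma 3.2.** *If $\Phi_U$ is fully faithful for the charts in one cover of $X$, then it is so for all charts.*

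*Proof.* Full faithfulness passes to smaller charts, since $j_*$ is fully faithful on both sides. So every chart $U$ has a finite affine cover such that $\Phi_V$ is fully faithful for all intersections $j:V\subset U$ of its members. Each crystal $F$ on $U$ is a finite limit of the corresponding objects $j_*j^*F$, as one checks on $F_0$. By adjunction, $\Phi_U$ induces equivalences on mapping spectra into these objects, hence into $F$. ∎

## 4. Proof of Theorem A

We work on a chart with coordinates and write $\Phi=\Phi_U$.

**Proposition 4.1.** *The following are equivalent:*

1. *$\Phi$ is fully faithful;*
2. *$L\in\operatorname{thick}_D(M)$;*
3. *$K\in\operatorname{thick}_P(G)$.*

*Proof.* **(3)⇒(2).** Apply $-\otimes_PD$.

**(2)⇒(1).** The functor $\operatorname{Hom}_D(-,M)$ identifies $\operatorname{thick}(M)^{op}$ with perfect left $E$-modules. For compact $N\in\mathcal R$ we have $N\in\operatorname{thick}(M)$ and $\Phi(N^*)=\operatorname{Hom}_D(N,M)$. So $\Phi$ is fully faithful on compact objects and preserves compactness. Since it preserves colimits, it is fully faithful.

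**(1)⇒(2).** Write $N^+$ for the Brown–Comenetz dual of $N$, so that $\pi_iN^+=\operatorname{Hom}(\pi_{-i}N,\mathbb Q/\mathbb Z)$. Consider the evaluation map
$$\epsilon:\operatorname{Hom}_D(M,L)\otimes_EM\to L$$
in $\mathcal R$, and the associated $E$-linear map
$$\theta:M\otimes_DL^+\to\operatorname{Hom}_D(M,L)^+.$$

We claim that $\theta$ is an equivalence. As a map of spectra it is natural in $M$, and it is an equivalence for perfect modules. Since $M$ is almost perfect over the connective ring $D$, for each $m$ it receives a map from a perfect module with $m$-connective cofibre. Choose $b$ with $\pi_iL=0$ for $i>b$. Both sides of $\theta$ send $m$-connective modules to $(m-b)$-connective spectra. Letting $m\to\infty$ proves the claim.

For a left $D$-module $F$, let $\eta_F:F\to\operatorname{Hom}_E(M,M\otimes_DF)$ be the unit. By (1), $\operatorname{Hom}_D(L^*,\eta_F)$ is an equivalence for $F\in\mathcal C$. By (2.3) it is then an equivalence for all $F$.

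Take $F=L^+$. Through $\theta$ and adjunction, $\eta_{L^+}$ is the map $\epsilon^+$. So the cofibre $C$ of $\epsilon$ satisfies
$$0=\operatorname{Hom}_D(L^*,C^+)=(C\otimes_DL^*)^+=\operatorname{Hom}_D(L,C)^+.$$
Since $L$ generates $\mathcal R$, we get $C=0$.

Now write $\operatorname{Hom}_D(M,L)$ as a filtered colimit of perfect right $E$-modules. Then $\epsilon$ exhibits $L$ as a filtered colimit of objects of $\operatorname{thick}(M)$. Being compact, $L$ is a retract of one of them.

**(2)⇒(3).** Let $\mathcal A$ be the category of almost perfect $P$-modules, and let $y:\operatorname{Mod}_P\to\operatorname{Ind}(\mathcal A)$ be the restricted Yoneda functor, which is exact. By (F1) and (D2),
$$y(M)=\operatorname{colim}_m y(G\otimes_PD_m)\in\operatorname{Ind}(\operatorname{thick}_PG).$$
This subcategory is thick, so it contains $y(N)$ for every $N\in\operatorname{thick}_D(M)$. Hence every $P$-linear map from a perfect $P$-module to such an $N$ factors through an object of $\operatorname{thick}_P(G)$.

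Choose $s$ such that every $g_i^s$ acts as zero on $K$. Put $J=\bigotimes_i\operatorname{fib}(g_i^s:P\to P)$, and let $u:J\to P$ be the canonical map. By the choice of $s$, the map $K\otimes u$ has a section.

Using the right $P$-linear retraction of (D1), factor $u$ as
$$J\to J\otimes_PD\xrightarrow{u\otimes1}D\to P.$$
The module $J\otimes_PD$ is compact in $\mathcal R$, so it lies in $\operatorname{thick}_D(M)$ by (2). Hence $u$ factors through some $H\in\operatorname{thick}_P(G)$. Then $K$ is a retract of $K\otimes_PH\in\operatorname{thick}_P(G)$. ∎

**Proof of A(2).** By Lemma 2.4, condition (3) above is the condition defining proxy-perfectness. A limit of fully faithful functors is fully faithful, so A(2) follows. Condition (1) does not involve coordinates. By Lemma 3.2, proxy-perfectness can therefore be checked on one cover, with any generators. ∎

**Proof of A(1).** Suppose $G$ has finite Tor-amplitude over $k$. We have $G\otimes_PN=(G\otimes_kN)\otimes_{P^e}P$, and $P$ is perfect over $P^e$. So $G$ has finite Tor-amplitude over $P$, and it is perfect by (F2). By Lemma 2.4 and Proposition 4.1, $\Phi$ is fully faithful. Its image is localizing and contains $\Phi(M^*)=E$. So $\Phi$ is an equivalence, and we pass to the limit over charts.

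Conversely, suppose $\omega_G$ preserves limits. This holds if $\Phi$ is an equivalence. It also holds if $G=A$ and $F\mapsto F_0$ is monadic. By (2.3), the functor $M\otimes_D-=\omega_G\circ\Gamma$ on all left $D$-modules then preserves limits as well as colimits. So it is corepresented by a compact module, and $M$ is the dual of that module.

Thus $M$ is perfect over $D$. By (D1), $D$ is free over $k$, and $G$ is a $k$-linear retract of $M$. Hence $G$ has finite Tor-amplitude over $k$. ∎

**Proof of A(3).** Let $\mathcal R^\omega$ be the category of compact objects of $\mathcal R$. Let $\mathcal T$ be the thick subcategory generated by $\mathcal R^\omega$ and $M$. Define
$$\widehat{\mathcal D}_G(U)=\widehat E=\operatorname{End}_{\mathcal T/\mathcal R^\omega}(M).$$
By (2.2) this is independent of coordinates. It vanishes exactly when $M$ is compact.

By the formula for mapping spectra in a Verdier quotient [NS, Theorem I.3.3], the fibre of $E\to\widehat E$ is
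$$\operatorname*{colim}_{N\in\mathcal R^\omega_{/M}}\operatorname{Hom}_D(M,N)=M\otimes_D\operatorname{Hom}_D(M,D).$$
Lemma 3.1 identifies the two factors with $\Gamma_\Delta\operatorname{Hom}_k(P,G)$ and $\Gamma_\Delta\operatorname{Hom}_k(G,P)$.

If $G$ is proxy-perfect, then $\mathcal T=\operatorname{thick}(M)$. Take the opposite of the Verdier sequence $\mathcal R^\omega\to\mathcal T\to\mathcal T/\mathcal R^\omega$ and Ind-complete it [NS, Proposition I.3.5]. This gives a localization sequence
$$\mathcal C\xrightarrow{\ \Phi\ }E\text{-Mod}\xrightarrow{\ \widehat E\otimes_E-\ }\widehat E\text{-Mod}.$$
This proves $(*)$ on a chart. The essential image of a limit of fully faithful functors is determined termwise, so $(*)$ holds on $X$. ∎

## 5. Proof of Theorem B

**Proof of B(1).** On a chart, $K$ is bounded, and its homotopy groups are finitely generated and supported on $Z$. They have finite filtrations whose quotients are finitely generated $\pi_0A$-modules. If $G_U$ is the sum of these quotients, then $K\in\operatorname{thick}_P(G_U)$.

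Take a finite cover of $X$ by charts. Extend each $G_U$ to a coherent $\pi_0\mathcal O_X$-module, and let $G$ be the sum of these extensions and $\pi_0\mathcal O_X$. Then $G$ is a coefficient. It is proxy-perfect on the cover, hence on $X$. ∎

**Proof of B(2).** Let $G$ be any coefficient. If $A$ is regular, then $G$ is a perfect $A$-module with full support. So $\operatorname{thick}_A(G)$ contains every perfect $A$-module [T], in particular $G_U$. Hence $K\in\operatorname{thick}_P(G)$.

If $k$ is locally a complete intersection, then so is $P$. Over such a ring, every bounded complex with finitely generated homology has a perfect complex of the same support in its thick closure. This is due to Pollitz for local rings [P, Theorem 5.2] and to Letz in general [Le]. ∎

**Cohomology operators.** We recall the operators of Gulliksen and Eisenbud. Let $\Lambda$ be a classical ring and $h_1,\dots,h_c\in\Lambda$. Let $B_i$ be the derived quotient of $\Lambda$ by $h_i$. Put $B=\bigotimes_iB_i$ and $B^{(i)}=\bigotimes_{j\ne i}B_j$, with tensor products over $\Lambda$.

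The multiplication $B\otimes_{B^{(i)}}B\to B$ has fibre $B[1]$, by base change from $\mathbb Z\otimes_{\mathbb Z[h]}\mathbb Z\to\mathbb Z$. So there are natural fibre sequences
$$T_iN:=B\otimes_{B^{(i)}}N\to N\xrightarrow{\chi_i}N[2],\qquad\text{with}\quad T_c\cdots T_1N=B\otimes_\Lambda N.$$
These exist for $B$-modules, and for modules over $B\otimes_\Lambda D'$ for any associative $\Lambda$-algebra $D'$.

**Proof of B(4).** Here $k=B$ with $\Lambda$ regular, $G=A$, and $D=k\otimes_\Lambda D_{\Lambda[t]/\Lambda}$. Evaluating the natural transformations $\chi_i$ on $M$ gives central classes in $\pi_{-2}E$. Call an $E$-module *torsion* if these classes act locally nilpotently on its homotopy groups. Torsion modules form a localizing subcategory.

Put $M_0=M$ and $M_i=T_iM_{i-1}\in\operatorname{thick}(M)$. Then $M_c=(P\otimes_{\Lambda[t]}G)\otimes_PD$. Since $\Lambda[t]$ is regular, $P\otimes_{\Lambda[t]}G$ is perfect with support $Z$. By Lemma 2.4, $M_c$ is a compact generator of $\mathcal R$. So $\Phi$ is fully faithful, and its image is generated by the perfect $E$-module $\operatorname{Hom}_D(M_c,M)$. This module is bounded, hence torsion.

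It remains to show that it generates all torsion modules. For a torsion module $N$, define an exact functor on $\operatorname{thick}(M)$ by
$$\widetilde N(Y)=\operatorname{Hom}_E(\operatorname{Hom}_D(Y,M),N).$$
Then $\widetilde N(M)=N$, so each $\chi_i$ acts locally nilpotently on $\pi_*\widetilde N(Y)$ for every $Y$. If $\widetilde N(M_i)=0$, then $\chi_i$ is also invertible on $\widetilde N(M_{i-1})$, which therefore vanishes. By induction, $\widetilde N(M_c)=0$ implies $N=0$, as required. ∎

**Proof of B(3).** We construct the test algebras as simplicial commutative rings. Let $\mathfrak p\in\operatorname{Spec}k\subset S$, with residue field $\kappa$. After shrinking $\operatorname{Spec}k$, we may assume:

* $\mathfrak p=(g_1,\dots,g_r)$, where the $g_j$ minimally generate $\mathfrak pk_{\mathfrak p}$;
* for the derived quotient $K$ of $k$ by the $g_j$, the module $\pi_1K$ is free over $k/\mathfrak p$, with basis $e_1,\dots,e_c$.

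The ring $\tau_{\le1}K$ is a square-zero extension of $k/\mathfrak p$ by $(\pi_1K)[1]$. Push this extension out along the $i$-th coordinate $\pi_1K\to k/\mathfrak p$. This gives a $1$-truncated $K$-algebra $A_i$ with $\pi_0A_i=k/\mathfrak p$. The module $\pi_1A_i$ is free on $e_i$, and $e_j\mapsto0$ for $j\ne i$. By hypothesis and Proposition 4.1 with $P=k$,
$$K\in\operatorname{thick}_k(A_i)\quad\text{for all }i.\tag{5.1}$$

Write the completion of $k_{\mathfrak p}$ as $R=\Lambda/I$, with $(\Lambda,\mathfrak n)$ regular local and $I\subset\mathfrak n^2$. The $g_j$ lift to a regular system of parameters of $\Lambda$. Hence
$$K_R:=R\otimes_kK=R\otimes_\Lambda\kappa,\qquad\pi_1K_R=I/\mathfrak nI.$$
Choose $h_j\in I$ representing $e_j$, and form $B$ as above. The $h_j$ generate $I$, so $\pi_0B=R$.

The algebra $B_j\otimes_\Lambda\kappa$ is the free simplicial commutative $\kappa$-algebra on one class of degree one. Its underlying module is $\kappa\oplus\kappa[1]$, and its generator maps to $e_j$. So the map $B_j\otimes_\Lambda\kappa\to R\otimes_kA_i$ is an equivalence for $j=i$, and it factors through $\kappa$ for $j\neq i$. Since $B\otimes_\Lambda\kappa$ is the coproduct of these algebras,
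$$R\otimes_kA_i\simeq B\otimes_{B^{(i)}}\kappa$$
as $B$-modules.

For a module $N$ induced from $B^{(i)}$, the counit $T_iN\to N$ splits, so $\chi_i$ vanishes on $N$. The modules on which $\chi_i$ is nilpotent form a thick subcategory. By (5.1), every $\chi_i$ is therefore nilpotent on every object of $\operatorname{thick}_B(K_R)$.

If $\chi_i^m=0$ on $N$, then $N$ is a retract of $\operatorname{fib}(\chi_i^m)\in\operatorname{thick}(T_iN)$. Applying this for $i=1,\dots,c$ in turn gives $K_R\in\operatorname{thick}_B(B\otimes_\Lambda K_R)$. Since $\Lambda$ is regular, $K_R$ is perfect over $B$.

Now $\kappa\otimes_BR$ is a summand of $\kappa\otimes_BK_R$, because the $g_j$ vanish in $\kappa$. So it is bounded. The almost perfect module $R$ over the local ring $B$ is thus perfect.

Jørgensen's amplitude inequality [Jø] says that a nonzero perfect module over a bounded commutative local Noetherian dg algebra has amplitude at least that of the algebra. Apply it to the Koszul algebra $B$. Since $R$ is discrete, so is $B$. Hence $h_1,\dots,h_c$ is a regular sequence, and $k_{\mathfrak p}$ is a complete intersection. ∎

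**Example 5.1.** Let $k=\kappa[x,y]/(x,y)^2$ for a field $\kappa$, and let $A=k/xk$ be the classical quotient. Over the subring $\kappa[y]/(y^2)$, the module $A$ is free, while $k\cong\kappa[y]/(y^2)\oplus\kappa$ is not perfect. Hence $k\notin\operatorname{thick}_k(A)$. Here $Z=\operatorname{Spec}k$. By Lemma 2.4 and Proposition 4.1, the functor from crystals to $D_{A/k}$-modules is not fully faithful. So the coefficient in B(1) cannot always be $\mathcal O_X$.

## 6. Proof of Theorem C

An $E_\infty$-$\mathbb F_2$-algebra $R$ has natural additive Dyer–Lashof operations $Q^i:\pi_0R\to\pi_iR$ for $i\ge0$. They satisfy the Cartan formula $Q^m(ab)=\sum_{i+j=m}Q^ia\,Q^jb$. The ring $\pi_*\mathbb F_2\{t\}$ is polynomial, and $Q^1t$ is one of its generators [BMMS, Chapters III and IX].

The Cartan formula gives $Q^{2^s}(a^{2^s})=(Q^1a)^{2^s}$. So $Q^1a$ is nilpotent whenever $a$ is. By additivity, the idempotent $R$-algebra
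$$F(R,\bar a)=R[(Q^1a)^{-1}]$$
depends only on the class $\bar a\in(\pi_0R)_{\rm red}=X_{dR}(R)$. Its formation commutes with base change. Idempotent algebras form a poset, so all higher compatibilities are automatic. We obtain an object $F\in\operatorname{QCoh}(X_{dR})$.

Its value at $(\mathbb F_2\{t\},t)$ is nonzero, since $Q^1t$ is not nilpotent there. Its pullback to $X$ is its value at $(\mathbb F_2[t],t)$. This is zero because $\pi_1\mathbb F_2[t]=0$. ∎
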